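\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\del}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
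\newtheorem{question}[theorem]{Question}

\title{Extremal ideals of minors from a single column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minors, minimal free resolutions, fiber products, stretched Gorenstein rings, deformation}
\subjclass[2020]{13D02; 13H10}

\begin{document}

\begin{abstract}
Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy proved that the ideals of minors in an infinite minimal free resolution eventually equal powers of the maximal ideal, when the ring has embedding dimension at least $3$ and is either a fiber product or an artinian stretched Gorenstein ring of residue characteristic other than $2$. We give one short, self-contained argument for both classes. In each, the maximal ideal is a sum of two ideals with zero product, and it is enough to find one column of one differential with all entries in one of these ideals. The argument removes the characteristic assumption and gives logarithmic bounds on the degree of stabilization. We also give a direct proof that this behavior lifts along a super-regular element.
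\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,\sk)$ be a commutative noetherian local ring, and let $(F_\bullet,\del)$ be the minimal free resolution of a finitely generated $R$-module $M$. When $F_\bullet$ is infinite, its differentials can rarely be written down, and one studies coarser invariants (see \cite{Av98}). Among them are the ideals $I^R_{n,r}(M)$ generated by the $r\times r$ minors of $\del_n\colon F_n\to F_{n-1}$. Minimality gives $I^R_{n,r}(M)\subseteq\m^r$, so equality is the extremal case.

Over a hypersurface, these ideals are eventually $2$-periodic in $n$, because the resolution itself is \cite{Ei80}. Examples of Gasharov and Peeva \cite{GP90} show that periodicity can fail over other rings. This led Dao and Eisenbud to ask the following.

\begin{question}[{see \cite[Question 1.1]{BDS23}}]
For fixed $M$ and $r$, is there an $N$ such that $\sum_{i=1}^{N} I^R_{n+i,r}(M)$ is independent of $n$ for $n\gg0$? Can $N$ be bounded in terms of $R$ alone?
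\end{question}

Brown, Dao, and Sridhar \cite{BDS23} gave a positive answer for complete intersections and Golod rings. Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy \cite[Theorem A]{CDDJK} then showed that $I^R_{n,r}(M)=\m^r$ for $n\gg0$ over two further classes of rings. The purpose of this article is to give a simpler proof of their theorem, which comes out in the following sharper form. Here $\mu(M)$ is the minimal number of generators of $M$.

\begin{introtheorem}[Theorems \ref{t:fiber} and \ref{t:stretched}]\label{t:A}
Suppose that $\embdim(R)\geq3$, that $M$ has infinite projective dimension, and that $r\geq1$. Then $I^R_{n,r}(M)=\m^r$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $R=S\times_{\sk}T$ is a fiber product and $n\geq 6+2\lceil\log_b r\rceil$, where $b=\embdim(S)\embdim(T)$;
\item $R$ is an artinian stretched Gorenstein ring and $n\geq 6+2\lceil\log_2 r\rceil+\lfloor\log_2\mu(M)\rfloor$.
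\end{enumerate}
\end{introtheorem}

In \cite{CDDJK}, case (a) is obtained for $n\geq 8+2r/b$, a range contained in ours (Remark \ref{r:bound}), and case (b) for $n\gg0$ when $\operatorname{char}(\sk)\neq2$. In embedding dimension at most $2$, all ideals of minors are eventually $2$-periodic by \cite[Corollary 1.4]{BDS23}. Hence \cite[Corollary B]{CDDJK} also holds in every characteristic.

\begin{introcorollary}
If $R$ is a fiber product or an artinian stretched Gorenstein ring, then $I^R_{n,r}(M)=I^R_{n+2,r}(M)$ for each $r\geq1$ and all $n\gg0$.
\end{introcorollary}

The proof in \cite{CDDJK}, which is the only earlier one we know, treats the two classes by separate arguments. For fiber products, it passes to a module over one factor, takes Moore's explicit resolution \cite{Mo09}, and locates suitable blocks in its even and odd differentials. For stretched rings, it combines Sally's structure theorem \cite{Sa79}, the Gasharov--Peeva inequality for Betti numbers \cite{GP90}, and an induction on explicit generators of syzygies. We need neither the resolution, nor the structure theorem, nor the inequality. Instead, we write $\m=\p+\q$ with $\p\q=0$ and count the columns of $\del_n$ with entries in $\p$ and those with entries in $\q$. A column of either kind produces columns of the other kind in the next differential, and one Koszul relation makes both kinds occur in the same degree. Only the first column has to be found separately for the two classes.

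Several ideas here have antecedents. The alternation between two ideals underlies both Moore's resolution and \cite[Lemma 4.9]{CDDJK}, and our Koszul relation plays the role of the factor $E_2$ in the proof of \cite[Theorem 3.6]{CDDJK}. Diagonal submatrices are used to produce minors in \cite[Theorem 2.15]{BDS23} and \cite[Lemma 2.3]{CDDJK}. The splitting of second syzygies in Section \ref{s:fiber} goes back to Dress and Kr\"amer \cite{DK75}. Lemma \ref{l:split} is a weak form of Sally's normal form; see \cite[Section 3]{Gu26} for finer characteristic-free decompositions. The dimension count in Theorem \ref{t:stretched} is a variant of \cite[Lemma 4.6]{CDDJK}. Carrying it out with two ring elements instead of one is what makes growth of Betti numbers unnecessary.

The other main result of \cite{CDDJK} lifts extremal behavior along a deformation, using the converse Eisenbud--Shamash construction of \cite{BJM20}. The horseshoe lemma suffices for this, and gives a statement in each single degree.

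\begin{introtheorem}[Theorem \ref{t:deform}]\label{t:C}
Let $x\in\m\setminus\m^2$ be super-regular, $R'=R/(x)$, and $M$ a finitely generated $R'$-module. If $\beta^{R'}_{n-1}(M)\geq r$ and $I^{R'}_{n,s}(M)=\m_{R'}^s$ for $1\leq s\leq r$, then $I^R_{n,r}(M)=\m^r$.
\end{introtheorem}

This recovers \cite[Theorem C]{CDDJK}, apart from a shift by one in its threshold, which is necessary (Example \ref{e:shift}).

Section \ref{s:columns} contains the counting argument. Sections \ref{s:fiber} and \ref{s:stretched} supply the first column for the two classes of rings, and so complete the proof of Theorem \ref{t:A}. Section \ref{s:deform}, which is independent of the others, proves Theorem \ref{t:C}.

\section{Counting Columns of Differentials}\label{s:columns}

We keep the notation of the introduction and write $\beta_n$ for the rank of $F_n$.

\begin{definition}
Let $\fa\subseteq\m$ be an ideal, and set $d(\fa)=\dim_{\sk}(\fa+\m^2)/\m^2$. For $n\geq1$, let $c_n(\fa)$ be the largest $t$ for which there is a part $u_1,\dots,u_t$ of a basis of $F_n$ with all $\del u_i\in\fa F_{n-1}$.
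\end{definition}

Thus $c_n(\fa)$ is the largest number of columns with entries in $\fa$ that a matrix of $\del_n$ can have.

\begin{remark}\label{r:linear}
Let $n\geq1$, and let $z_1,\dots,z_t\in\fa F_n$ be cycles that are linearly independent in $\m F_n/\m^2F_n$. By exactness, $z_i=\del v_i$ for some $v_i\in F_{n+1}$. Since $\del(\m F_{n+1})\subseteq\m^2F_n$, the $v_i$ are linearly independent in $F_{n+1}/\m F_{n+1}$. So they are part of a basis, and $c_{n+1}(\fa)\geq t$.
\end{remark}

\begin{lemma}\label{l:step}
Let $\p,\q\subseteq\m$ be ideals with $\p\q=0$, and let $n,r\geq1$.
\begin{enumerate}[\rm(a)]
\item If $c_n(\p)\geq r$, then $\q^r\subseteq I^R_{n+1,r}(M)$.
\item We have $c_{n+1}(\q)\geq d(\q)\,c_n(\p)$.
\item If $c_n(\p)\geq1$ and $d(\q)\geq2$, then $c_{n+2}(\q)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=c_n(\p)$, and let $u_1,\dots,u_t$ be part of a basis of $F_n$ with $\del u_i\in\p F_{n-1}$. Since $\p\q=0$, the element $yu_i$ is a cycle, hence a boundary, for every $y\in\q$.

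(a) Given $y_1,\dots,y_r\in\q$, the matrix with columns $y_1u_1,\dots,y_ru_r$ has $y_1\cdots y_r$ as an $r\times r$ minor. Its columns are linear combinations of those of $\del_{n+1}$, so this minor lies in $I^R_{n+1,r}(M)$.

(b) Choose $y_1,\dots,y_{d(\q)}\in\q$ linearly independent in $\m/\m^2$. The cycles $y_ju_i\in\q F_n$ are linearly independent in $\m F_n/\m^2F_n$, so Remark \ref{r:linear} applies.

(c) With $y_1,y_2$ as in (b), Remark \ref{r:linear} gives a part $v_1,v_2$ of a basis of $F_{n+1}$ with $\del v_j=y_ju_1$. Then $y_2v_1-y_1v_2$ is a cycle in $\q F_{n+1}$ that is not in $\m^2F_{n+1}$. Apply Remark \ref{r:linear} again.
\end{proof}

\begin{proposition}\label{p:main}
Suppose that $\m=\p+\q$ for ideals with $\p\q=0$, $d(\p)\geq1$, and $d(\q)\geq2$, and set $b=d(\p)d(\q)$. If $c_h(\p)\geq1$ or $c_h(\q)\geq1$ for some $h\geq1$, then
\[
I^R_{n,r}(M)=\m^r\quad\text{for all } r\geq1 \text{ and } n\geq h+4+2\lceil\log_b r\rceil .
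\]
\end{proposition}

\begin{proof}
Set $t_n=\min\{c_n(\p),c_n(\q)\}$. Lemma \ref{l:step}(b), applied to $(\p,\q)$ and to $(\q,\p)$, gives
\[
t_{n+1}\geq t_n,\qquad c_{n+2}(\p)\geq b\,c_n(\p),\qquad c_{n+2}(\q)\geq b\,c_n(\q).
\]
It also shows that $c_i(\p)\geq1$ for $i=h$ or for $i=h+1$. For this $i$ we have $c_{i+2}(\p)\geq1$ by the display, and $c_{i+2}(\q)\geq1$ by Lemma \ref{l:step}(c). Hence $t_{h+3}\geq1$, and so $t_{h+3+2j}\geq b^j$ for all $j\geq0$. For $n$ in the stated range, this gives $t_{n-1}\geq r$. By Lemma \ref{l:step}(a), applied in both orders,
\[
\m^r=\p^r+\q^r\subseteq I^R_{n,r}(M)\subseteq\m^r.\qedhere
\]
\end{proof}

\section{Stabilization of Ideals of Minors over Fiber Products}\label{s:fiber}

\begin{definition}
For noetherian local rings $S$ and $T$ with residue field $\sk$, neither of them a field, the \emph{fiber product} is the local ring $S\times_{\sk}T=\{(s,t)\in S\times T\mid \bar s=\bar t \text{ in }\sk\}$.
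\end{definition}

Its maximal ideal is $\m=\p\oplus\q$, where $\p=\m_S\times0$ and $\q=0\times\m_T$. Thus $\p\q=0$, $d(\p)=\embdim(S)\geq1$, and $d(\q)=\embdim(T)\geq1$.

\begin{theorem}\label{t:fiber}
Let $R=S\times_{\sk}T$ have embedding dimension at least $3$, and set $b=\embdim(S)\embdim(T)$. If $M$ has infinite projective dimension, then $I^R_{n,r}(M)=\m^r$ for all $r\geq1$ and $n\geq6+2\lceil\log_b r\rceil$.
\end{theorem}

\begin{proof}
Since $d(\p)+d(\q)\geq3$, we may assume that $d(\q)\geq2$. Take a basis element $u$ of $F_2\neq0$, and write $\del u=z+z'$ with $z\in\p F_1$ and $z'\in\q F_1$. Then $\del z=-\del z'$ lies in $\p F_0\cap\q F_0=0$. Hence $z=\del v$ for some $v\in F_2$, and $z'=\del(u-v)$. At least one of $v$ and $u-v$ lies outside $\m F_2$, so $c_2(\p)\geq1$ or $c_2(\q)\geq1$. Apply Proposition \ref{p:main} with $h=2$.
\end{proof}

\begin{remark}\label{r:bound}
For $j=\lceil r/b\rceil$ we have $b^j\geq bj\geq r$, so $6+2\lceil\log_b r\rceil\leq6+2j<8+2r/b$. Theorem \ref{t:fiber} therefore contains the uniform bound of \cite[Theorem 3.6]{CDDJK}.
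\end{remark}

The embedding dimension is needed only for the Koszul relation in Lemma \ref{l:step}(c). The next example shows what happens without it.

\begin{example}[{\cite[Example 3.8]{CDDJK}}]
Over $R=\sk[[x,y]]/(xy)$, the differentials in the resolution of $R/(x)$ are alternately $[x]$ and $[y]$. The two kinds of columns never occur in the same degree, and $I^R_{n,1}(R/(x))$ is never $\m$.
\end{example}

\section{Stabilization of Ideals of Minors over Artinian Stretched Gorenstein Rings}\label{s:stretched}

\begin{definition}[\cite{Sa79}]
An artinian local ring $(R,\m,\sk)$ is \emph{stretched} if $\m^2$ is a principal ideal.
\end{definition}

\begin{lemma}\label{l:split}
Let $R$ be an artinian stretched Gorenstein ring with $e=\embdim(R)\geq3$. Then $\m=\p+\q$ for ideals satisfying $\p\q=0$, $\m^2\q=0$, $d(\p)\geq1$, and $d(\q)\geq2$.
\end{lemma}

\begin{proof}
The socle is one-dimensional, so $\m^2\neq0$. Any element of $\m^2\setminus\m^3$ generates $\m^2$.

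Suppose first that $\m^2=(x^2)$ for some $x\in\m$. Set $\p=(x)$ and $\q=(0:x)$, so that $\p\q=\m^2\q=0$. For $z\in\m$, write $zx=ax^2$; then $z-ax\in\q$. Thus $\m=\p+\q$. Since $x^2\notin\m^3$, we have $d(\p)=1$, and hence $d(\q)\geq e-1\geq2$.

Otherwise, the square of each element of $\m$ lies in $\m^3$. (This happens only when $\operatorname{char}(\sk)=2$, because $2xy=(x+y)^2-x^2-y^2$.) Choose $x,y\in\m$ with $\m^2=(xy)$. Then $\m^3=xy\m\subseteq x\m^2=(x^2y)\subseteq\m^4$, so $\m^3=0$ and $x^2=y^2=0$. Set $\q=(x,y)$ and $\p=(0:\q)$, so that again $\p\q=\m^2\q=0$. For $z\in\m$, write $zx=axy$ and $zy=a'xy$; then $z-ay-a'x\in\p$. Thus $\m=\p+\q$. Multiplying a relation between $x$ and $y$ in $\m/\m^2$ by $x$ and by $y$ shows that it is trivial. So $d(\q)=2$, and $d(\p)\geq e-2\geq1$.
\end{proof}

\begin{theorem}\label{t:stretched}
Let $R$ be an artinian stretched Gorenstein ring with $\embdim(R)\geq3$. If $M$ has infinite projective dimension, then $I^R_{n,r}(M)=\m^r$ for all $r\geq1$ and $n\geq6+2\lceil\log_2 r\rceil+\lfloor\log_2\mu(M)\rfloor$.
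\end{theorem}

\begin{proof}
The $\beta_i$ are positive integers and $\beta_0=\mu(M)$, so they cannot be halved more than $\log_2\mu(M)$ times in a row. That is, $2\beta_i>\beta_{i-1}$ for some $i$ with $1\leq i\leq\lfloor\log_2\mu(M)\rfloor+1$.

Take $\p$ and $\q$ from Lemma \ref{l:split}, elements $y_1,y_2\in\q$ that are linearly independent in $\m/\m^2$, and a basis $\{u_l\}$ of $F_i$. The $2\beta_i$ elements $\del(y_ju_l)$ lie in $\m\q F_{i-1}\subseteq\soc(R)F_{i-1}$, and the latter is a $\sk$-vector space of dimension $\beta_{i-1}<2\beta_i$. Hence there are $a_{jl}\in R$, not all in $\m$, such that $\sum a_{jl}y_ju_l$ is a cycle. This cycle lies in $\q F_i$ but not in $\m^2F_i$, so $c_{i+1}(\q)\geq1$ by Remark \ref{r:linear}. Apply Proposition \ref{p:main} with $h=i+1$, noting that $b\geq2$.
\end{proof}

The logarithmic dependence on $\mu(M)$ has the right order of growth.

\begin{example}
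For $R$ as above, the module $M_n=\Hom_R(\Omega_n^R(\sk),R)$ of \cite[Example 4.14]{CDDJK} satisfies $I^R_{n,1}(M_n)=\soc(R)\neq\m$. It is generated by $\beta_{n-1}^R(\sk)\leq\lambda^{n-1}$ elements, where $\lambda$ is the length of $R$. So stabilization has not yet occurred in a degree $n>\log_\lambda\mu(M_n)$.
\end{example}

\section{Deformation and the Horseshoe Lemma}\label{s:deform}

Throughout this section, $x\in\m\setminus\m^2$ is a regular element and $R'=R/(x)$. We write $\Omega_n$ for the $n$th syzygy in a minimal resolution, and $I_s(A)$ for the ideal of $s\times s$ minors of a matrix $A$, with $I_0(A)=R$. The next lemma is the familiar step behind Nagata's comparison of Betti numbers over $R$ and $R'$; compare \cite[Theorem 2.2.3]{Av98}.

\begin{lemma}\label{l:horseshoe}
Let $L$ be an $R'$-module minimally generated by $g$ elements, and let $A$ be a lift to $R$ of a minimal presentation matrix of $L$ over $R'$. Then $[\,x\id_g\ \ A\,]$ minimally presents $L$ over $R$, and
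\[
I^R_{j,r}(\Omega_1^{R'}L)\subseteq I^R_{j+1,r}(L)\quad\text{for all }j,r\geq1.
\]
\end{lemma}

\begin{proof}
Let $K=\Omega_1^RL\subseteq\m R^g$. There is an exact sequence $0\to xR^g\to K\to\Omega_1^{R'}L\to0$. It remains exact after tensoring with $\sk$, because $\m K\subseteq\m^2R^g$ and $x\notin\m^2$. This proves the first assertion.

Let $G_\bullet$ minimally resolve $\Omega_1^{R'}L$ over $R$. Since $xR^g$ is free, the horseshoe lemma gives a resolution $\cdots\to G_2\to G_1\to R^g\oplus G_0$ of $K$ whose $j$th differential has $\del_j^G$ as a submatrix, and equals $\del_j^G$ for $j\geq2$. It is minimal, because $R^g\oplus G_0\to K$ is a minimal cover. The inclusion follows.
\end{proof}

The element $x$ is \emph{super-regular} if its initial form is regular on the associated graded ring of $R$. In that case $xz\in\m^s$ forces $z\in\m^{s-1}$, so $(x)\cap\m^s=x\m^{s-1}$ for all $s\geq1$.

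\begin{theorem}\label{t:deform}
Let $x$ be super-regular, $M$ a finitely generated $R'$-module, and $n,r\geq1$. If $\beta^{R'}_{n-1}(M)\geq r$ and $I^{R'}_{n,s}(M)=\m_{R'}^s$ for $1\leq s\leq r$, then $I^R_{n,r}(M)=\m^r$.
\end{theorem}

\begin{proof}
Let $A$ lift the $n$th differential in the minimal $R'$-resolution of $M$; it has $g\geq r$ rows. Repeated use of Lemma \ref{l:horseshoe} gives
\[
I^R_{n,r}(M)\supseteq I^R_{1,r}(\Omega^{R'}_{n-1}M)=I_r([\,x\id_g\ \ A\,])\supseteq\sum_{s=0}^r x^{r-s}I_s(A).
\]
For the last inclusion, border an $s\times s$ submatrix of $A$ by $r-s$ further rows and the corresponding columns of $x\id_g$. By hypothesis, $I_s(A)\subseteq\m^s\subseteq I_s(A)+(x)$, and so $\m^s=I_s(A)+x\m^{s-1}$ for $1\leq s\leq r$. Using this for $s=r,r-1,\dots,1$ in turn shows that the sum above equals $\m^r$.
\end{proof}

In \cite[Theorem C]{CDDJK} one assumes that $I^{R'}_{n,s}(M)=\m_{R'}^s$ for $n\geq\ell_s$ and $1\leq s\leq r$, and that $\beta_n^{R'}(M)\geq r$ for $n\geq N$. Theorem \ref{t:deform} then gives $I^R_{n,r}(M)=\m^r$ for $n\geq\max\{\ell_1,\dots,\ell_r,N+1\}$. The threshold stated there has $N$ in place of $N+1$. That also follows when $\m_{R'}^r\neq0$, since $I^{R'}_{n,r}(M)\neq0$ forces $\beta_{n-1}^{R'}(M)\geq r$. In general, however, the shift cannot be avoided.

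\begin{example}\label{e:shift}
Let $R'=\sk[y,z]/(y,z)^2$, $R=R'[[x]]$, $M=\sk$, and $r=2$. One may take $\ell_1=\ell_2=N=1$. The first differential over $R$ is $[\,x\ \ y\ \ z\,]$, so $I^R_{1,2}(\sk)=0\neq\m^2$.
\end{example}

\end{document}
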